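\documentclass[11pt,letterpaper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,mathtools,stmaryrd,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\LL}{\mathbb L}
\newcommand{\Fe}{\mathsf F}
\newcommand{\one}{\mathbf 1}
\newcommand{\step}[1]{\smallskip\noindent{\bf Step #1.}}

\title{Gumbel limits for the maximal free energy of the log-gamma polymer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Fe_N$ be the largest point-to-point free energy of the log-gamma polymer with parameter $\theta$ inside an $N\times N$ square. Barraquand, Corwin and Dimitrov proved that $\Fe_N$ has Tracy--Widom fluctuations below a critical value $\theta_c$, and found its order of growth for $\theta\ge\theta_c$. We determine the limit law in the whole remaining range. With $G_N$ converging to a shifted Gumbel law:
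\begin{itemize}
\item For $\theta=\theta_c$, $\Fe_N=\sigma N^{1/3}(\frac14\log N)^{2/3}\big(1+\frac{2G_N-\frac53\log\log N}{\log N}\big)$, where $\sigma^3=-\Psi''(\theta_c/2)$;
\item For $\theta>\theta_c$, $\lambda\Fe_N=2\log N+G_N$, where $\lambda\in(0,\theta)$ solves $\Gamma(\frac{\theta-\lambda}2)=\Gamma(\frac{\theta+\lambda}2)$.
\end{itemize}
We deduce the limit law of the smallest positive eigenvalue of the Kotowski--Vir\'ag operator for $\theta\ge\theta_c$. We also show that the polymer with free endpoints has logarithmic length for $\theta_c<\theta\le3$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}\label{S1}

\subsection{The maximal free energy at and above criticality}
The log-gamma polymer of Sepp\"al\"ainen \cite{Sep} is a solvable lattice polymer at positive temperature. Motivated by a random operator of Kotowski and Vir\'ag \cite{KV}, Barraquand, Corwin and Dimitrov \cite{BCD} studied the largest free energy that it produces in a box when both endpoints are free. They found three phases, and a limit law in one of them. This paper supplies the limit laws in the other two.

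\begin{definition}
Write $\gamma_z$ for a gamma variable of shape $z$; different occurrences are independent. Fix $\theta>0$ and let $(w_x)_{x\in\Z^2}$ be i.i.d.\ copies of $1/\gamma_\theta$. Set
\[
Z(u,v)=\sum_{\pi:u\to v}\prod_{x\in\pi}w_x,\qquad X(u,v)=\log Z(u,v),\qquad \Fe_N=\max_{u,v\in\llbracket1,N\rrbracket^2}X(u,v).
\]
The sum is over paths with steps $e_1,e_2$, both endpoints included, and is $0$ unless $u\le v$. We call $t(x)=x_1+x_2$ the \emph{time} and $y(x)=x_1-x_2$ the \emph{position} of $x$, and put $\LL_n=\{t=n\}$. ``Right'' means larger position.
\end{definition}

Let $\Psi=\Gamma'/\Gamma$, let $\theta_c\approx2.923$ be the positive solution of $\Psi(\theta_c/2)=0$, and put
\[
\psi=\Psi'(\theta_c/2),\qquad \sigma=(-\Psi''(\theta_c/2))^{1/3}.
\]
For $\theta<\theta_c$, \cite{BCD} shows that $\Fe_N$ has GUE Tracy--Widom fluctuations, extending \cite{KV}. It also shows that, with high probability, $\Fe_N$ lies between two constant multiples of $N^{1/3}(\log N)^{2/3}$ when $\theta=\theta_c$, and of $\log N$ when $\theta>\theta_c$. The sharp constants and the scale and law of the fluctuations are left open in \cite[Section 1.3]{BCD}.

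Our limit laws each involve one constant that describes the free energy near a high peak. For the critical case, let $\mathcal L$ be the directed landscape \cite{DOV} and $\mathcal B$ an independent two-sided standard Brownian motion. Define
\[
\mathfrak h(x,0)=\sqrt2\,\mathcal B(x)+|x|,\qquad \mathfrak h(x,s)=\sup_{z\in\R}\big(\mathfrak h(z,0)+\mathcal L(z,0;x,s)\big),
\]
and
\[
\mathsf H_c=e^{1/12}\,\E\bigg[\frac{\sup_{s\ge1,\,x\in\R}e^{-\mathfrak h(x,s)}}{\int_\R e^{-\mathfrak h(x,0)}dx}\bigg].
\]

\begin{theorem}\label{Tcrit}{\bf[Critical case]}
Let $\theta=\theta_c$. Then $0<\mathsf H_c<\infty$, and for every $x\in\R$,
\[
\lim_{N\to\infty}\P\bigg(\Fe_N\le\sigma N^{1/3}\Big(\frac{\log N}4\Big)^{2/3}\Big(1+\frac{2x-\frac53\log\log N}{\log N}\Big)\bigg)=\exp\Big(-\frac{3\cdot2^{1/6}\,\psi}{\sqrt\pi\,\sigma^2}\,\mathsf H_c^2\,e^{-x}\Big).
\]
\end{theorem}

For the supercritical case we need a family of polymers with random initial data.

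\begin{definition}
A \emph{solution} on $\{t\ge n\}$ is a function $Y$ with $Y(x)=w_x(Y(x-e_1)+Y(x-e_2))$ for $t(x)>n$. For $p,q\in(0,\theta)$, let $Y^{p,q}$ be the solution on $\{t\ge0\}$ with $Y(0)=1$ and the following initial data. The ratios $Y(j+1,-j-1)/Y(j,-j)$ are independent of each other and of $w$, and have the law of $\gamma_{\theta-z}/\gamma_z$, with $z=p$ for $j<0$ and $z=q$ for $j\ge0$.
\end{definition}

The function
\begin{equation}\label{kappa}
\kappa(s)=\log\Gamma\big(\tfrac{\theta-s}2\big)-\log\Gamma\big(\tfrac{\theta+s}2\big),\qquad 0\le s<\theta,
\end{equation}
is strictly convex, vanishes at $0$ with slope $-\Psi(\theta/2)$, and diverges at $\theta$. So for $\theta>\theta_c$ it has a unique positive zero $\lambda=\lambda_\theta$. Put $a=(\theta-\lambda)/2$ and $b=(\theta+\lambda)/2$. Take $Y^{a,b}$ and $Y^{b,a}$ independent (with independent weights), and let $\Phi(x)=1/Y^{b,a}(-x)$ for $t(x)\le0$. For $t(x)>0$, continue $\Phi$ as a solution using the weights of $Y^{a,b}$; the restriction of $\Phi$ to $\{t\ge0\}$ then has the law of $Y^{a,b}$. Define
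\[
\mathsf A_\theta=\frac{\Gamma(\lambda)}{\lambda\,(\Psi(a)^2-\Psi(b)^2)},\qquad \mathsf H_\theta=\P\big(\Phi(x)\le1\text{ for all }x\in\Z^2\big).
\]

\begin{theorem}\label{Tsup}{\bf[Supercritical case]}
Let $\theta>\theta_c$. Then $\mathsf H_\theta>0$, and for every $x\in\R$,
\[
\lim_{N\to\infty}\P\big(\lambda_\theta\Fe_N\le2\log N+x\big)=\exp\big(-\mathsf A_\theta\mathsf H_\theta^2\,e^{-x}\big).
\]
\end{theorem}

To our knowledge even the two laws of large numbers contained in these theorems are new. For a fixed pair of endpoints, the upper tail rate function is due to Georgiou and Sepp\"al\"ainen \cite{GS}, and moderate deviation bounds appear in \cite{BCDA,LS}. We need the tail up to a factor $1+o(1)$, which is Proposition \ref{Ptail} below.

Theorem \ref{Tsup} is a polymer analogue of the Gumbel law for local sequence alignment. That law was proved for gapless alignment in \cite{DKZ}; see also \cite{BP}. For gapped alignment, Bundschuh \cite{Bun} argued heuristically that the Gumbel scale is the zero of a Lyapunov exponent, as it is here. The tent shape of a KPZ profile near a high point was established by Ganguly and Hegde \cite{GH}, and Liu and Zhang \cite{LZ} constructed the local space-time limit for the KPZ fixed point. We do not use these results. Proposition \ref{Ploc} is a version for the lattice polymer in which both endpoints move.

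\subsection{Ideas in the proof}
We treat both phases at once, with an exponent $\lambda$ that is fixed for $\theta>\theta_c$ and tends to $0$ for $\theta=\theta_c$. The moment $\E\,Y^{a,b}(v)^\lambda$ is explicit. This is the polymer form \cite{LS} of an identity of Rains \cite{Rai} and of Emrah, Janjigian and Sepp\"al\"ainen \cite{EJS}. We use the whole tilted measure. Under it, the field seen backward from $v$ is exactly a copy of $Y^{b,a}$, driven by the i.i.d.\ dual weights of \cite{Sep}.

The field $Y^{b,a}$ has V-shaped initial data, so it splits into a left and a right branch with Gaussian fluctuations. The partition function $Z(u,v)$ is a normalized Wronskian of the two branches. This is an algebraic form of the duality between polymers and competition interfaces in \cite{GRSY}. The sharp tail then comes from a two-dimensional local limit theorem. A second Wronskian shows that, near a high pair $(u,v)$, the matrix $Z(\cdot,\cdot)$ is almost of rank one. Its two factors are independent, which explains the squares $\mathsf H_c^2$ and $\mathsf H_\theta^2$.

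It remains to count clusters of high pairs, in the manner of Pickands \cite{Pic}. For $\theta>\theta_c$ we count a cluster at its maximum. For $\theta=\theta_c$ we use a smoothed count, which leads to a constant of the type introduced by Dieker and Yakir \cite{DY}. Only the critical case relies on convergence to the directed landscape, which we take from Zhang's preprint \cite{Zh}.

\subsection{Further questions}
We do not have closed forms for $\mathsf H_c$ and $\mathsf H_\theta$. We also keep $\theta$ fixed, so the crossover between the three phases as $\theta\to\theta_c$ with $N$ remains to be described.

\subsubsection*{Outline of the paper}
Section \ref{S2} states two applications. Section \ref{S3} contains the tilting identity and uniform estimates. Section \ref{S4} analyses a single high pair. Theorems \ref{Tcrit} and \ref{Tsup} are proved in Sections \ref{S5} and \ref{S6}, and the applications in Section \ref{S7}.

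\section{Applications}\label{S2}

\subsection{The length of the free polymer}
Given $w$, sample a directed path in $\llbracket1,N\rrbracket^2$, with arbitrary endpoints, with probability proportional to its weight. Let $L_N$ be its number of steps. It is shown in \cite{BCD} that $L_N$ is tight for $\theta>3$ and is $O(\log N)$ for $\theta_c<\theta\le3$, and the authors ask whether it is really logarithmic in part of the latter range. It is so in all of it. Since $\kappa(1)=\log\frac2{\theta-1}$, this is the range where $\lambda_\theta\le1$.

\begin{proposition}\label{Plength}
Let $n_*=2\log N/(\lambda_\theta\kappa'(\lambda_\theta))$. If $\theta_c<\theta<3$, then $L_N/n_*\to1$ in probability. If $\theta=3$, then $L_N/n_*$ converges in law to the uniform distribution on $[0,1]$.
\end{proposition}

\subsection{The smallest eigenvalue of the honeycomb operator}
Let $\widetilde A$ act on functions on $\llbracket1,N\rrbracket^2$, extended by zero, by $\widetilde Af(x)=f(x)/w_x+f(x-e_1)+f(x-e_2)$. The operator of \cite{KV} is $\big(\begin{smallmatrix}0&\widetilde A\\ \widetilde A^t&0\end{smallmatrix}\big)$, a weighted adjacency matrix of a piece of the honeycomb lattice. Let $\mathsf e_N$ be its smallest positive eigenvalue. As observed in \cite{KV}, $\widetilde A^{-1}$ has entries $(-1)^{t(v-u)}Z(u,v)$. Hence $1/\mathsf e_N$ is the operator norm of $\mathbf Z_N=(Z(u,v))_{u,v\in\llbracket1,N\rrbracket^2}$, and $\Fe_N\le-\log\mathsf e_N\le\Fe_N+2\log N$. It follows that Theorem \ref{Tcrit} holds with $-\log\mathsf e_N$ in place of $\Fe_N$. In the supercritical case the constant changes.

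\begin{proposition}\label{Peig}
Let $\theta>\theta_c$ and $\lambda=\lambda_\theta$. Then $\mathsf G_\theta=\E\big[\|\Phi\|_{\ell^2}^\lambda;\ \sup\Phi\le1\big]$ is positive and finite, and for $r>0$,
\[
\lim_{N\to\infty}\P\big(N^{2/\lambda}\mathsf e_N>r\big)=\exp\big(-\mathsf A_\theta\mathsf G_\theta^2\,r^\lambda\big).
\]
\end{proposition}

\section{Preliminary results}\label{S3}

\subsection{Results from the literature}
Define the linear functions
\[
\ell_z(x)=-x_1\Psi(z)-x_2\Psi(\theta-z),\qquad \Lambda_{p,q}(x)=\int_p^q\ell_z(x)\,dz .
\]
The ratio $\gamma_{\theta-z}/\gamma_z$ is stochastically decreasing in $z$. We couple the initial data through quantiles, so that $Y^{p,q}$ increases in $p$ and decreases in $q$. By the Burke property, the restriction of $Y^{z,z}/Y^{z,z}(o)$ to the quadrant above $o\in\LL_0$ is the stationary polymer of \cite{Sep}.

\begin{proposition}[{\cite[Theorems 2.1 and 3.3]{Sep}}]\label{Psep}
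For $o\in\LL_0$ and $t(x)\ge1$, the variable $\log(Y^{z,z}(x)/Y^{z,z}(o))$ has mean $\ell_z(x-o)$. If $x-o$ is within a bounded distance of the ray spanned by $(\Psi'(\theta-z),\Psi'(z))$, its variance is at most $Ct(x)^{2/3}$, uniformly for $z$ in compact subsets of $(0,\theta)$.
\end{proposition}

\begin{proposition}[{\cite{GRSY}, \cite[Section 4]{BFS}}]\label{Pbus}
There are positive solutions $B^z$ on $\Z^2$, $z\in(0,\theta)$, which are functions of the weights and have the law of $Y^{z,z}$ on $\{t\ge0\}$. For each $x$, the process $z\mapsto B^z(x-e_1)/B^z(x)$, with value $1/w_x$ at $z=\theta$, has the finite-dimensional distributions of a standard gamma process.
\end{proposition}

The $B^z$ are the exponentiated Busemann functions. In \cite{BFS} the last assertion is phrased as independence of log-beta increments, which is equivalent by the beta--gamma algebra.

\begin{proposition}[\cite{Zh}]\label{Pdl}
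Let $\theta=\theta_c$ and put $\hat x=(\frac12\psi\lambda^2y(x),\frac12\sigma^3\lambda^3t(x))$. As $\lambda\to0$, the field $\lambda X(u,v)$, viewed as a function of $(\hat u,\hat v)$, converges in law to $\mathcal L$, uniformly on compact subsets of $\{(x,s;x',s'):s<s'\}$.
\end{proposition}

We have rewritten this result in our coordinates; the centering vanishes because $\Psi(\theta_c/2)=0$. See also \cite{VW} for convergence to the Airy sheet.

\subsection{Tilting and duality}
The \emph{dual weights} of a positive solution $Y$ are given by
\[
1/w^*_x=Y(x)/Y(x+e_1)+Y(x)/Y(x+e_2).
\]
For fixed $v$, the function $U(x)=Y(v)/Y(v-x)$ is a solution for the weights $w^*_{v-x}$, and its dual weights are $w_{v-x}$.

\begin{proposition}\label{Ptilt}
Let $0<p<q<\theta$, $s=q-p$, $Y=Y^{p,q}$ and $t(v)\ge0$. Then $\E Y(v)^s=e^{\Lambda_{p,q}(v)}$. Under $d\Q_v=e^{-\Lambda_{p,q}(v)}Y(v)^s\,d\P$, the field $(Y(v)/Y(v-x))_{0\le t(x)\le t(v)}$ has the law of $Y^{q,p}$.
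\end{proposition}

\begin{proof}
We show by induction on $t(v)$ that $\Q_v$ is a probability measure with two properties. First, the ratios of $Y$ along $\LL_{t(v)}$ are distributed as the initial ratios translated to $v$. Second, the $w^*_x$ with $0\le t(x)<t(v)$ are i.i.d.\ copies of $1/\gamma_\theta$, independent of these ratios. Reflection then gives the claim.

To each edge $(x,x+e_i)$ of the zigzag path $\LL_n\cup\LL_{n+1}$ attach the variable $Y(x)/Y(x+e_i)$. For a vertex $o$ of the zigzag, let $\mathsf m_o$ be the law under which these variables are independent, with the law of $\gamma_z$ on horizontal edges and of $\gamma_{\theta-z}$ on vertical edges. Here $z=p$ to the left of $o$ and $z=q$ to its right. Moving $o$ across one edge changes one gamma shape by $s$. Comparing the densities gives
\begin{equation}\label{RN}
d\mathsf m_{o'}/d\mathsf m_o=(Y(o')/Y(o))^se^{-\Lambda_{p,q}(o'-o)}
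\end{equation}
for neighbors $o,o'$, and hence for all $o,o'$.

If $o\in\LL_n$, the two edges at a vertex $x\in\LL_{n+1}$ share the same $z$. Their sum is $1/w_x$ and their quotient is a ratio along $\LL_n$. By the beta--gamma algebra, $\mathsf m_o$ describes initial ratios centered at $o$ together with independent weights on $\LL_{n+1}$. In the same way, for $v\in\LL_{n+1}$, the law $\mathsf m_v$ describes ratios along $\LL_{n+1}$ centered at $v$ together with independent dual weights on $\LL_n$. By induction, under $\Q_o$ the edge variables have law $\mathsf m_o$ and are independent of the earlier dual weights. Since $d\Q_v/d\Q_o$ is given by \eqref{RN}, the induction step follows.
\end{proof}

Since $Y(v)\ge Z(e_1,v)$ and $Y(v)\ge Z(0,v)/w_0$, we obtain, for $s=q-p$,
\begin{equation}\label{mom}
\E Z(u,v)^s\le e^{\Lambda_{p,q}(v-u+e_1)},\qquad \E(Z(u,v)/w_u)^s\le e^{\Lambda_{p,q}(v-u)}.
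\end{equation}
If $p+q=\theta$, then $\Lambda_{p,q}=\kappa(s)t$.

\begin{lemma}\label{Lwr}
Let $Y$ be a positive solution on $\{t\ge n-1\}$ and $F$ a solution on $\{t\ge n\}$ for the same weights. Put $g=F/Y$ and $W(x)=w_x^*Y(x)\big(g(x+e_1)-g(x+e_2)\big)$. Then for $t(x)\ge n$,
\[
g(x+e_1)-g(x)=W(x-e_2)/Y(x),\qquad g(x)-g(x+e_2)=W(x-e_1)/Y(x),
\]
and $W$ is a solution on $\{t\ge n-1\}$ for the weights $w^*$.
\end{lemma}

\begin{proof}
Let $x'=x+e_1-e_2$. The value $g(x+e_1)$ is the average of $g(x)$ and $g(x')$ with weights proportional to $Y(x)$ and $Y(x')$. Hence
\[
Y(x)\big(g(x+e_1)-g(x)\big)=\frac{Y(x)Y(x')}{Y(x)+Y(x')}\big(g(x')-g(x)\big)=W(x-e_2).
\]
The second identity is symmetric, and the sum of the two is the recursion for $W$.
\end{proof}

\subsection{Uniform estimates}\label{S33}
From now on $\theta\ge\theta_c$, and we consider a level $h$ and an exponent $\lambda$ with
\[
T:=\lambda h\to\infty,\qquad \lambda=\lambda_\theta\ \text{ if }\theta>\theta_c,\qquad \lambda\to0\ \text{ if }\theta=\theta_c .
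\]
The constants $c,C>0$ depend only on $\theta$ unless stated otherwise. A quantity is \emph{negligible} if it is $O(e^{-T^c})$. Put $a=(\theta-\lambda)/2$, $b=(\theta+\lambda)/2$, $\kappa=\kappa(\lambda)$ and
\[
\mu=-\tfrac12(\Psi(a)+\Psi(b))=\kappa'(\lambda),\qquad \nu=\tfrac12(\Psi(b)-\Psi(a)),\qquad \rho=\tfrac12(\Psi'(a)-\Psi'(b)).
\]
Then $\ell_a=\mu t+\nu y$, $\ell_b=\mu t-\nu y$ and $\Lambda_{a,b}=\kappa t$. In both phases $\mu\asymp\lambda^2$ and $\nu\asymp\rho\asymp\lambda$. For $\theta>\theta_c$ we have $\kappa=0$. For $\theta=\theta_c$, up to factors $1+O(\lambda^2)$,
\begin{equation}\label{critexp}
\kappa=\sigma^3\lambda^3/24,\qquad \mu=\sigma^3\lambda^2/8,\qquad \nu=\psi\lambda/2,\qquad \rho=\sigma^3\lambda/2 .
\end{equation}

Let $\|x\|=\max(\lambda^3|t(x)|,\lambda^2|y(x)|)$. A \emph{cell} is a set of diameter at most $1$ in this norm. We partition $\Z^2$ into cells according to the values of $\lfloor\lambda^3t\rfloor$ and $\lfloor\lambda^2y\rfloor$; a \emph{column} is a level set of $\lfloor\lambda^2y\rfloor$. Fix $c_0\in(0,1/4)$ such that $\mathcal J=[a-c_0\lambda,b+c_0\lambda]$ stays in a compact subset of $(0,\theta)$. For $z\in[p,q]\subset\mathcal J$ with $q-p=\eta\lambda$, Taylor's formula gives
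\begin{equation}\label{taylor}
|\lambda\ell_z(x)|\le C\|x\|,\qquad |\Lambda_{p,q}(x)-\eta\lambda\ell_z(x)|\le C\eta^2\|x\| .
\end{equation}

\begin{lemma}\label{Lext}
For $\eta>0$ and $r\ge1$ there is $D$ with the following property. Let $F$ be $Y^{p,q}$, or $\max_{u\in A}Z(u,\cdot)$ for a finite set $A$. Suppose that every $x\in B$ satisfies $x\le v$, $\|v-x\|\le r$ and $\lambda^3t(v-x)\ge1/r$. Then for all $g\in\R$,
\[
\P\big(\max_B\log F>g,\ \log F(v)\le g-D/\lambda\big)\le\eta\,\P\big(\max_B\log F>g\big).
\]
By reflection, the same holds for moving the starting point of $Z$ backward.
\end{lemma}

\begin{proof}
Reveal the weights in order of time, and stop at the first time at which some $x\in B$ has $\log F(x)>g$. We have $F(v)\ge F(x)Z(x,v)/w_x$, and $Z(x,v)/w_x$ involves only later weights. The variables $\lambda\log(Z(x,v)/w_x)$ are tight. For $\theta=\theta_c$ this follows from Proposition \ref{Pdl}, and for $\theta>\theta_c$ there are only finitely many values of $v-x$.
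\end{proof}

Let $A\ni u$ and $B\ni v$ be cells, and let $k_0=\lceil\lambda^{-3}+\lambda^{-2}\rceil$. Two applications of the lemma give
\begin{equation}\label{cellprob}
\P\big(\max_{A\times B}X>g\big)\le4\,\P\big(X(u-(k_0,k_0),v+(k_0,k_0))>g-C/\lambda\big).
\end{equation}
For $[p,q]\subset\mathcal J$ and $s=q-p$, integrating in $g$ gives
\begin{equation}\label{cellmom}
\E\max_{A\times B}Z^s\le Ce^{\Lambda_{p,q}(v-u)},\qquad \E\max_B(Y^{p,q})^s\le Ce^{\Lambda_{p,q}(v)},\qquad \E\max_B(Y^{q,p})^{-s}\le Ce^{-\Lambda_{p,q}(v)},
\end{equation}
where $B\subset\{t\ge0\}$ in the last two bounds. For the third, Proposition \ref{Ptilt} shows that the left side equals $e^{-\Lambda_{p,q}(v')}\E\max_{v'-B}(Y^{p,q})^s$ for any late enough $v'$.

\begin{lemma}\label{Lshape}
Let $U=Y^{b,a}$ and $V=\mu t+\nu|y|$ on $\{t\ge0\}$, and let $r>0$.
\begin{enumerate}
\item[(i)] For a cell $B\ni x$ and $0<\eta\le c_0$, we have $\P(\max_B|\log U-V|\ge r/\lambda)\le Ce^{-\eta r+C\eta^2\|x\|}$.
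\item[(ii)] With probability at least $1-Ce^{-cr}$, we have $\lambda\log U(x)\ge c\|x\|-r$ for all $x$.
\item[(iii)] Let $U^{[r]}$ be the contribution to $U$ of the paths from $\LL_0$ that stay in $\{\|\cdot\|\le r\}$. With probability at least $1-Ce^{-cr}$, we have $U^{[r]}\ge(1-e^{-cr/\lambda})U$ on $\{\|\cdot\|\le cr\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
With $s=\eta\lambda$, comparison of the initial data gives
\[
\max(Y^{a+s,a},Y^{b,b-s})\le U\le Y^{a-s,a}+Y^{b,b+s}.
\]
Since $V=\max(\ell_a,\ell_b)$, part (i) follows from \eqref{cellmom}, \eqref{taylor} and Markov's inequality. For (ii), note that $\lambda V(x)\ge c\|x\|$. Apply (i) with $r+\lambda V(x)/2$ in place of $r$ and a small fixed $\eta$, and sum over cells.

For (iii), we may take $r$ large. Let $\|x\|\le c_1r$ with $c_1$ small. A path to $x$ that leaves the ball visits a point $x'$ with $t(x')\le t(x)$ and $j:=\lambda^2|y(x')|>r$; say $y(x')>0$. Such paths contribute at most $\sum_{x',i}U(x')Z(x'+e_i,x)$. Take $z=a-c_0\lambda$. The coefficient of $y$ in $\ell_z$ exceeds $\nu$ by at least $c\lambda$. So for some $c_2>0$ and small $c_1$,
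\[
V(x')+\ell_z(x-x')\le-4c_2j/\lambda .
\]
Apply (i), and \eqref{cellmom} with $(p,q)=(z,z+\eta\lambda)$ for a small fixed $\eta$. Outside an event of probability $Ce^{-cj}$, throughout a given pair of cells,
\[
\log U(x')\le V(x')+c_2j/\lambda,\qquad X(x'+e_i,x)\le\ell_z(x-x')+c_2j/\lambda .
\]
A cell has at most $e^{C/\lambda}$ points. Summing over cells, with probability $1-Ce^{-cr}$ the omitted paths contribute at most $e^{-c_2r/\lambda}$. By (ii), $U\ge e^{-c_2r/(2\lambda)}$ with probability $1-Ce^{-cr}$.
\end{proof}

\section{A single high pair}\label{S4}

We keep the setting of Section \ref{S33}. For $u,v\in\Z^2$ put $d=v-u$, and define
\[
h_\tau=h+\tau/\lambda,\qquad \varsigma^2=\rho h/\mu\asymp T/\lambda^2,\qquad \zeta=\varsigma^{-1}\big(h-\ell_a(d),\,h-\ell_b(d)\big)\in\R^2 .
\]

\begin{proposition}\label{Ptail}
Fix $\tau\in\R$. Uniformly for bounded $\zeta$,
\begin{equation}\label{sharp}
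\P(X(u,v)>h_\tau)=(1+o(1))\,\frac{\Gamma(\lambda)}{\lambda}\,\frac{e^{-|\zeta|^2/2}}{2\pi\varsigma^2}\,e^{\kappa t(d)-T-\tau}.
\end{equation}
Moreover, with $C$ independent of $\tau$, for all large $T$ and all cells $A\ni u$ and $B\ni v$,
\begin{equation}\label{upper}
\P\big(\max_{A\times B}X>h_\tau\big)\le CT^{-1}(1+|\zeta|)^{-3}e^{\kappa t(d)-T-\tau}.
\end{equation}
\end{proposition}

As a check, take $\theta=\theta_c$, $d=(n,n)$ and $h=2n\mu=\sigma n^{1/3}x$. The prefactor in \eqref{sharp} is then asymptotic to $1/(16\pi x^{3/2})$, as for the Tracy--Widom tail.

\begin{proposition}\label{Ploc}
Fix $\tau\in\R$, let $\zeta$ stay bounded, and condition on $X(u,v)>h_\tau$. The weights with times in $[t(u),t(v)]$ can be coupled with an independent triple $(\mathsf E,U',U'')$, where $\mathsf E$ is standard exponential and $U',U''$ have the law of $Y^{b,a}$, so that the following holds with probability $1-o(1)$. We have $\lambda(X(u,v)-h_\tau)=\mathsf E+o(1)$, and uniformly over $t(x),t(x')\ge0$ with $\|x\|,\|x'\|\le T^{5/3}$,
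\begin{equation}\label{loc}
\frac{Z(u+x,v-x')}{Z(u,v)}=\frac{1+o(1)}{U'(x)U''(x')}+O\big(e^{-cT^{1/10}/\lambda}\big).
\end{equation}
\end{proposition}

\subsection{The change of measure}\label{S41}
In this subsection $|\zeta|\le T^{1/10}$. Then $t(d)\sim h/\mu\asymp T\lambda^{-3}$ and $|y(d)|\le CT^{3/5}\lambda^{-2}$. For a function $F$ write
\[
\bar F=F(d+e_1)+F(d+e_2),\qquad \alpha(F)=F(d+e_1)/\bar F .
\]

\step{1} Let $Y$ be the solution whose initial data are those of $Y^{a,b}$, translated to be centered at $u-e_1$. Let $\Q$ be the tilt by $Y(v)^\lambda$, and put $U(x)=Y(v)/Y(v-x)$. Under $\Q$, $U$ is a copy of $Y^{b,a}$ on $\{0\le t\le t(d)+1\}$. We write $\Q[\cdot]$ for expectation.

The variable $\beta=\alpha(U)=Y(u-e_2)/(Y(u-e_1)+Y(u-e_2))$ depends only on the initial data of $Y$. Before tilting it is $\mathrm{Beta}(a,b)$, so $\E\beta^\lambda=e^{-\kappa}\Gamma(\theta)/\Gamma(\theta+\lambda)$. We bias the initial data by $\beta^\lambda$, which does not affect $w$, and from now on write $\P$ for the biased law. Since $Y(v)=\beta\bar U$,
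\begin{equation}\label{dPdQ}
d\P=c_\lambda\,e^{\kappa t(d)}\,\bar U^{-\lambda}\,d\Q,\qquad c_\lambda=e^{2\kappa}\,\Gamma(\theta+\lambda)/\Gamma(\theta).
\end{equation}
As $Z(u,v)\le Y(v)\le\bar U$, every event $A$ satisfies
\begin{equation}\label{crude}
\P(A,\ X(u,v)>h_\tau)\le Ce^{\kappa t(d)-T-\tau}\,\Q(A).
\end{equation}

Let $\epsilon=1/100$ and $\mathcal R=\{x:0\le t(x)\le t(d)+1,\ \|x\|\le T^{7/4}\}$. Let $\mathcal E$ be the event that $|\log U-V|\le\epsilon h$ on $\mathcal R$, and that all partition functions between points of $\mathcal R\setminus\LL_0$, in the weights driving $U$, are at most $e^{\epsilon h}$. Then $\Q(\mathcal E^c)$ is negligible. To see this, take $\eta=T^{-7/8}$ in Lemma \ref{Lshape}(i), and in \eqref{cellmom} with $p,q=(\theta\mp\eta\lambda)/2$. Use \eqref{taylor} with $z=\theta/2$, recalling that $\Psi(\theta/2)\ge0$, and sum over the $O(T^C)$ pairs of cells. Note also that $|\mathcal R|\le h^C$.

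\step{2} We claim that on $\mathcal E$,
\begin{equation}\label{rank}
|Z(u',v')-Z(u',v)/U(v-v')|\le e^{4\epsilon h}
\end{equation}
whenever $t(u)\le t(u')\le t(v')\le t(v)$ and $\|v-u'\|,\|v-v'\|\le2T^{5/3}$.

If $t(u')=t(v)$, both terms are at most $Ce^{3\epsilon h}$, because $w_x\le Y(x)/Y(x-e_1)$. Otherwise apply Lemma \ref{Lwr} to $F=Z(u',\cdot)$. On $\LL_{t(u')-1}$, the function $W$ vanishes except at $u'-e_1$ and $u'-e_2$. There it equals $p\,w^*_{u'-e_1}$ and $-(1-p)w^*_{u'-e_2}$, with $p=w_{u'}Y(u'-e_1)/Y(u')\in(0,1)$. So $|W|$ is bounded by a partition function in the dual weights, and $|W|\le e^{\epsilon h}$ on $v-\mathcal R$ at times before $t(v)$.

Join $v'$ to $v$ by a nearest-neighbor path with times in $[t(u'),t(v)]$. It first zigzags along two adjacent levels to the position of $v$, and then climbs along the diagonal. On this path $V(v-x)\le V(v-v')+C$, so $Y(v')/Y(x)\le Ce^{2\epsilon h}$. Summing the increments of $g=F/Y$ along the path and multiplying by $Y(v')$ gives \eqref{rank}.

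\step{3} Write $U=U_++U_-$ on $\{t\ge1\}$, where $U_\pm$ collects the paths through $\pm y>0$ on $\LL_1$. Apply Lemma \ref{Lwr} to the pair $U,U_+$. The resulting $W$ is a solution for the weights $w_{v-x}$, and equals $w_v\one\{x=0\}$ on $\LL_0$. Hence
\[
Z(v-x,v)=\frac{U_+(x+e_1)U_-(x+e_2)-U_+(x+e_2)U_-(x+e_1)}{U_+(x+e_1)+U_+(x+e_2)+U_-(x+e_1)+U_-(x+e_2)} .
\]
The right side is a Lipschitz function of its four positive arguments.

Let $\mathcal K=\{t\ge0,\ \|x\|\le\delta T\}$, where $\delta>0$ is a small constant, in particular such that $V\le\epsilon h$ on $\mathcal K$. Let $\mathcal K\cap\LL_0=\{(j,-j):|j|\le k\}$. Let $R$ and $L$ be the contributions to $U$ of the paths that avoid $\mathcal K$ and start to its right and to its left. On $\mathcal E$, the paths that meet $\mathcal K$ contribute at most $h^Ce^{3\epsilon h}$ at any point of $\mathcal R\setminus\mathcal K$. Define $Z^\circ(x)$ by the last display with $R,L$ in place of $U_+,U_-$. On $\mathcal E$, for $t(x)\ge0$ and $\|x\|\le T^{1/10}$,
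\begin{equation}\label{Zcirc}
Z(u+x,v)=Z^\circ(d-x)+O(e^{4\epsilon h}),\qquad \bar U=\bar R+\bar L+O(e^{4\epsilon h}).
\end{equation}
Also
\[
Z^\circ(d)=\frac{\bar R\,\bar L}{\bar R+\bar L}\,\Delta,\qquad \Delta:=\alpha(R)-\alpha(L)\in[-1,1].
\]

Put $S=\log U(k,-k)$ and $S'=\log U(-k,k)$. Let $\mathcal G$ be generated by the initial ratios and the weights of $U$ outside $\mathcal K$. Then $e^{-S}R$, $e^{-S'}L$ and $\Delta$ are $\mathcal G$-measurable. Under $\Q$, the variables $S,S'$ are independent of each other and of $\mathcal G$. Each is a sum of $k$ i.i.d.\ copies of $\log(\gamma_b/\gamma_a)$, with variance of order $\varsigma^2$.

Such sums have log-concave densities. We use two standard consequences: after standardization, the densities are bounded by $Ce^{-c|x|}$, and they converge uniformly to the Gaussian density.

\step{4} Let $J_0=e^T\bar U^{-\lambda}\one\{X(u,v)>h_\tau\}$ and $J=e^T(\bar R+\bar L)^{-\lambda}\one\{Z^\circ(d)>e^{h_\tau}\}$. Both are at most $e^{-\tau}$. With the data in $\mathcal G$ fixed, change variables to $\bar R+\bar L$ and $\bar R/(\bar R+\bar L)$. This gives
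\begin{equation}\label{intJ}
\iint J\,dS\,dS'=\frac{\Gamma(\lambda)^2}{\lambda\Gamma(2\lambda)}\,(\Delta\vee0)^\lambda e^{-\tau}\le C\lambda^{-2}e^{-\tau}.
\end{equation}
By \eqref{Zcirc}, on $\mathcal E$ the variable $J_0$ lies between the versions of $J$ at the levels $h_\tau\pm e^{-h/2}$, up to a factor $1+O(e^{-h/2})$. The density of $(S,S')$ is at most $C\varsigma^{-2}$. So \eqref{intJ} shows that $\Q|J-J_0|$ is negligible. By \eqref{dPdQ}, uniformly over events $A$,
\begin{equation}\label{PJ}
\P(A,\ X(u,v)>h_\tau)=c_\lambda e^{\kappa t(d)-T}\big(\Q[J\one_A]+O(e^{-T^c})\big).
\end{equation}

\subsection{Proof of Proposition \ref{Ptail}}
By \eqref{cellprob}, it is enough to prove \eqref{upper} for single points.

\step{1} Use \eqref{mom} with $p=a\pm1/\varsigma$ and $q=b\pm1/\varsigma$. For the right choice of signs, \eqref{taylor} gives
\[
\Lambda_{p,q}(d)-(q-p)h=\kappa t(d)-T-|\zeta_1|-|\zeta_2|+O(\|d\|/T).
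\]
Since $\|d\|\le C(T+\sqrt T|\zeta|)$, Markov's inequality yields
\begin{equation}\label{chernoff}
\P(X(u,v)>h_\tau)\le Ce^{\kappa t(d)-T-\tau-|\zeta|/2}.
\end{equation}
This proves \eqref{upper} for $|\zeta|>T^{1/10}$. In the remaining steps $|\zeta|\le T^{1/10}$ and we work under $\Q$. We extend the weights driving $U$ to an i.i.d.\ field on $\Z^2$, independent of the initial data of $U$. The symbols $Y^{z,z}$ and $B^z$ refer to this field.

\step{2} We locate the starting points of the stationary polymers. Put $d^+=d+e_1+e_2$. For a positive solution $F$, let $F_j$ be the contribution of the paths from $(j,-j)$, and call $j\mapsto\bar F_j/\bar F$ the \emph{exit distribution}. Then $\alpha(F)$ is the average of $\alpha(F_j)$ under this distribution. By the usual path-crossing inequality, $\alpha(F_j)$ is nondecreasing in $j$.

For $z\in\mathcal J$, the characteristic line through $d^+$ meets $\{t=0\}$ at $(j(z),-j(z))$, where
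\[
j(z)=\frac{d_1^+\Psi'(z)-d_2^+\Psi'(\theta-z)}{\Psi'(z)+\Psi'(\theta-z)} .
\]
Let $o_z$ be a nearest point of $\LL_0$. We have $j'(z)\asymp-t(d)$ and $j(\theta/2)=o(\lambda t(d))$. We take $\delta$ small enough that $2k\le\min(j(a),-j(b))$.

Let $z,z'\in\mathcal J$ with $|z-z'|\ge\eta\lambda$, and let $F$ have the law of $Y^{z,z}$. We claim:
\begin{equation}\label{exit}
\parbox{0.82\textwidth}{with probability $1-C_\eta/T$, the exit distribution of $F$ gives mass at most $e^{-c_\eta h}$ to the side of $j(z')$ that does not contain $j(z)$.}
\end{equation}
Say $z'<z$. Let $F'$ be the coupled solution with parameter $z'$, and normalize $F$ and $F'$ to be $1$ at $o_{z'}$. Then $F\le F'$ on $\LL_0$ to the right of $o_{z'}$, so the mass in question is at most $F'(d^+)/F(d^+)$. The logarithm of this ratio has mean $\ell_{z'}(x)-\ell_z(x)$, with $x=d^+-o_{z'}$. As a function of its index, $\ell_\cdot(x)$ has derivative $O(1)$ at $z'$ and second derivative at least $ct(d)$. So the mean is at most $-c\eta^2h$. By Proposition \ref{Psep}, the variance is at most $C(\lambda t(d)+t(d)^{2/3})\le Ch^2/T$. Chebyshev's inequality gives \eqref{exit}.

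\step{3} Let $F=Y^{a,a}$, which agrees with $U$ on the right half of $\LL_0$. The difference $F-R$ comes from paths that start at $j\le0$, and from paths that start at $j>0$ and meet $\mathcal K$. We control the former by \eqref{exit} with $z'=a+\lambda/4$, and the latter on $\mathcal E$. Since $\bar F\ge e^{h/2}$ with probability $1-O(1/T)$, we obtain, with probability $1-O(1/T)$,
\[
\bar R=(1+O(e^{-ch}))\bar F,\qquad \alpha(R)=\alpha(F)+O(e^{-ch}).
\]
The same holds for $L$ and $Y^{b,b}$.

Let $\xi_1$ and $\xi_2$ be the centered versions of $\log U(o_a)$ and $\log U(o_b)$, and define $\mathsf r_1,\mathsf r_2$ by
\[
\log\bar R=\ell_a(d)+\xi_1+\mathsf r_1,\qquad \log\bar L=\ell_b(d)+\xi_2+\mathsf r_2 .
\]
The $\xi_i$ are independent sums, with variance $\rho t(d)+O(|y(d)|+1)\sim\varsigma^2$. The $\mathsf r_i$ are $\mathcal G$-measurable. Proposition \ref{Psep} and $t(d)^{2/3}\asymp\varsigma^2T^{-1/3}$ give
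\begin{equation}\label{err}
\Q(|\mathsf r_i|>\eta\varsigma)\le C_\eta T^{-1/3}.
\end{equation}

Next put $\Delta_\eta=\alpha(B^{a-2\eta\lambda})-\alpha(B^{b+2\eta\lambda})$ for small $\eta\in\R$. By Proposition \ref{Pbus}, $\Delta_\eta$ increases with $\eta$ and has the law $\mathrm{Beta}(s,\theta-s)$, where $s=(1+4\eta)\lambda$. Hence
\begin{equation}\label{betamom}
\Q[\Delta_\eta^\lambda]=\frac{\Gamma(s+\lambda)\Gamma(\theta)}{\Gamma(s)\Gamma(\theta+\lambda)}=\Q[\Delta_0^\lambda]+O(|\eta|).
\end{equation}
For $\eta>0$, by \eqref{exit}, the point $j(a\pm\eta\lambda)$ separates the exit distributions of $Y^{a,a}$ and $B^{a\pm2\eta\lambda}$, up to mass $e^{-c_\eta h}$. The same is true with $b$ in place of $a$. Monotonicity of $\alpha(F_j)$ then gives, with probability $1-o(1)$,
\[
\Delta_{-\eta}-e^{-c_\eta h}\le\Delta\le\Delta_\eta+e^{-c_\eta h}.
\]
Since $\lambda h\to\infty$, \eqref{betamom} implies that $(\Delta\vee0)^\lambda-\Delta_0^\lambda\to0$ in probability. Note that $\Delta_0$ is independent of the initial data of $U$.

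\step{4} Let $f$ be the density of $S-\Q[S]$. Put $\xi_1'=\xi_1-(S-\Q[S])$ and $\xi_2'=\xi_2-(S'-\Q[S'])$. Given $\mathcal G$, the pair $(\log\bar R-h,\log\bar L-h)$ has density
\[
\prod_{i=1,2}f(x_i+\varsigma\zeta_i-\xi_i'-\mathsf r_i).
\]
In these variables, $J\le e^{-\lambda(x_1+x_2)/2}\one\{x_1,x_2>\tau/\lambda\}$. So $J$ is concentrated on the scale $1/\lambda=o(\varsigma)$.

Use $f(x)\le C\varsigma^{-1}e^{-c|x|/\varsigma}$, the bound $\Q[e^{c|\xi'_i|/\varsigma}]\le C$, and \eqref{err} with $\eta=1$. They give
\[
\Q[J]\le CT^{-1}e^{-\tau}\big(e^{-c|\zeta|}+T^{-1/3}\big).
\]
With \eqref{PJ}, this proves \eqref{upper} for $|\zeta|\le T^{1/10}$.

The functions $\varsigma f(\varsigma\,\cdot)$ are bounded and asymptotically equicontinuous. So \eqref{intJ} and Step 3 give
\[
\Q[J]=\frac{\Gamma(\lambda)^2e^{-\tau}}{\lambda\Gamma(2\lambda)}\Big(\Q[\Delta_0^\lambda]\prod_{i=1,2}\Q\big[f(\varsigma\zeta_i-\xi_i')\big]+o(\varsigma^{-2})\Big).
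\]
The $i$-th factor of the product is the density of $\xi_i$ at $\varsigma\zeta_i$. Now \eqref{sharp} follows from the local limit theorem, \eqref{betamom}, \eqref{PJ} and $\kappa\to0$.\qed

\subsection{Proof of Proposition \ref{Ploc}}
Construct $\widetilde U$ in the same way as $U$, from the reflected weights $w_{u+v-x}$ and independent initial data. Let $\P'$ be the conditional law. It is invariant under the reflection, which exchanges $U$ and $\widetilde U$. By \eqref{crude} and \eqref{sharp}, $\P'\le CT\,\Q$ on events involving $w$ and $Y$. Thus $\Q$-negligible events and their reflections are $\P'$-negligible.

\step{1} By \eqref{rank} and its reflection, outside a negligible event,
\begin{equation}\label{rank2}
Z(u+x,v-x')=\frac{Z(u,v)}{\widetilde U(x)U(x')}+O(e^{5\epsilon h})
\end{equation}
for all $x,x'$ in the statement with $t(x+x')\le t(d)$. For the other $x,x'$ the left side is zero.

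Let $\mathcal W=\{t\ge0,\ \|x\|\le T^{1/10}\}$. Apply Lemma \ref{Lshape}(ii) with $r=T^{1/20}$. With probability $1-o(1)$, if $x$ or $x'$ lies outside $\mathcal W$, then both sides of \eqref{loc} are $O(e^{-cT^{1/10}/\lambda})$, for any coupling. It therefore suffices to show that, under $\P'$, the law of
\[
\big(\lambda(X(u,v)-h_\tau),\ \log\widetilde U|_{\mathcal W},\ \log U|_{\mathcal W}\big)
\]
is within $o(1)$ of that of $(\mathsf E,\log U'|_{\mathcal W},\log U''|_{\mathcal W})$, in the Prokhorov metric for the supremum norm. Strassen's theorem then provides the coupling.

\step{2} Let $\mathcal A$ be generated by the initial ratios and the weights of $U$ in $\{\|\cdot\|\le T^{1/5}\}\subset\mathcal K$. By Lemma \ref{Lshape}(iii), outside a negligible event, $\log U|_{\mathcal W}$ is within $o(1)$ of the $\mathcal A$-measurable field $\log U^{[T^{1/5}]}|_{\mathcal W}$.

On the other hand, by \eqref{Zcirc} and the reflection of \eqref{rank}, with $\P'$-probability $1-o(1)$,
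\[
Z(u,v)=(1+o(1))Z^\circ(d),\qquad \widetilde U(x)=(1+o(1))Z^\circ(d)/Z^\circ(d-x)\quad\text{on }\mathcal W .
\]
The right sides are measurable with respect to $(S,S',\mathcal G)$.

Under $\Q$, the $\sigma$-fields $\mathcal A$ and $\mathcal G$ are independent. Conditioning on $\mathcal A$ fixes only $O(T^{1/5}\lambda^{-2})=o(k)$ of the summands of $S$ and $S'$. Let $p$ be the density of $(S,S')$, and $p_{\mathcal A}$ its conditional density given $\mathcal A$ and $\mathcal G$. By the local limit theorem, $\|p_{\mathcal A}\|_\infty\le C\varsigma^{-2}$ and $\Q\|p_{\mathcal A}-p\|_\infty=o(\varsigma^{-2})$. With \eqref{intJ}, the first bound gives
\begin{equation}\label{local}
\Q[J\one_A]\le CT^{-1}e^{-\tau}\Q(A)\qquad\text{for }A\in\mathcal A .
\end{equation}
We record for later that \eqref{local} holds for all $|\zeta|\le T^{1/10}$.

The second bound, together with \eqref{intJ}, \eqref{PJ} and $\Q[J]\ge c/T$, describes the joint law under $\P'$ of the variables generating $\mathcal A$ and of $(S,S',\mathcal G)$. Up to $o(1)$ in total variation, it is a product measure whose first factor is $\Q|_{\mathcal A}$. So $\log U|_{\mathcal W}$ has the required law asymptotically, and is asymptotically independent of $(X(u,v),\log\widetilde U|_{\mathcal W})$. By reflection, $\log\widetilde U|_{\mathcal W}$ has the required law asymptotically, and is asymptotically independent of $X(u,v)$. Finally, \eqref{sharp} shows that the overshoot is asymptotically exponential.\qed

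\section{Proof of Theorem \ref{Tcrit}}\label{S5}

Let $\theta=\theta_c$. Define $I$, $\lambda$ and $h$ by
\[
I=\tfrac13\log N-\tfrac56\log\log N=\sigma^3\lambda^3N/6,\qquad h=\sigma^3\lambda^2N/4=\sigma N^{1/3}(3I/4)^{2/3}.
\]
Then $T=3I/2$, and by \eqref{critexp},
\[
2N\kappa-T=-I+o(1),\qquad 2N\mu-h=o(1/\lambda),\qquad \varsigma\sim2\sqrt T/\lambda .
\]
The threshold in the theorem is $h_{x+o(1)}$. It is therefore enough to find the limit of $\P(\Fe_N\le h_\tau)$ for fixed $\tau$.

\subsection{Reduction to strips}
The square is $\{2+|y|\le t\le2N-|y|\}$. Cut it into strips $\mathcal D_j$ according to $y\in[y_j,y_j+\mathsf W)$, where $\mathsf W=\lfloor T^{3/2}\lambda^{-2}\rfloor$ and $y_j=j\mathsf W$. Let $M_j=\max_{\mathcal D_j\times\mathcal D_j}X$ and $\pi_N=\mathsf W\lambda^2T^{-1/2}e^{-I}$. Note that $\lambda^3\mathsf W\to0$ and $\pi_N\asymp\lambda^3\mathsf W$.

Sum \eqref{upper} over pairs of cells. The sum over the position of $v$ gives a factor $C\sqrt T$, because $|\zeta|\ge c\lambda^2|y(d)|/\sqrt T$. The sums over the two times are geometric, because $\kappa\asymp\lambda^3$. So for the column containing the position $y$,
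\begin{equation}\label{column}
\P\big(X(u,v)>h_\tau\text{ for some $u,v$ in the square with $u$ in the column}\big)\le CT^{-1/2}e^{-I-\tau-\kappa|y|}.
\end{equation}
In particular $\P(M_j>h_\tau)\le C\pi_Ne^{-\tau-\kappa|y_j|}$.

\begin{proposition}\label{Pstrip}
We have $0<\mathsf H_c<\infty$. For fixed $\tau$, uniformly for bounded $\lambda^3y_j$,
\[
\P(M_j>h_\tau)=(1+o(1))\,\frac{\psi\,\mathsf H_c^2}{8\sqrt\pi}\,\pi_N\,e^{-\tau-2\kappa|y_j|}.
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{Tcrit}]
By Proposition \ref{Pstrip}, \eqref{column} and dominated convergence,
\begin{equation}\label{total}
\sum_j\P(M_j>h_\tau)\sim\frac{\psi\,\mathsf H_c^2}{8\sqrt\pi}\cdot\frac{\lambda^2e^{-I-\tau}}{\kappa\sqrt T}\longrightarrow\frac{3\cdot2^{1/6}\psi}{\sqrt\pi\,\sigma^2}\,\mathsf H_c^2\,e^{-\tau}.
\end{equation}

Let $Z'(u,v)$ be the sum over the paths whose position stays within $\mathsf W'=T^{5/4}\lambda^{-2}$ of $y(u)$. Then $Z-Z'\le\sum_xZ(u,x)\,Z(x,v)/w_x$, the sum being over $|y(x-u)|>\mathsf W'$. The two factors in each term are independent. Apply \eqref{mom} with $s=\lambda/2$. For the first factor take $(p,q)=(\theta/2,b)$ or $(a,\theta/2)$, according to the sign of $y(x-u)$. For the second take $p+q=\theta$. By subadditivity of the power $s$,
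\[
\E(Z-Z')^s\le N^2e^{CT-cT^{5/4}}.
\]
As $T\asymp\log N$, with probability at least $1-1/N$ we have $Z-Z'\le1$ for all pairs in the square.

Let $M'_j\le M_j$ be defined using only the paths inside $\mathcal D_j$. These variables are independent. A fraction $O(T^{-1/4})$ of the columns lies within $\mathsf W'$ of the edge of a strip. By \eqref{column}, for each $\eta>0$,
\[
\P(M'_j>h_\tau)\ge\P(M_j>h_{\tau+\eta})-o(\pi_N)
\]
uniformly in $j$, and
\[
\P\big(\max_jM'_j\le h_{\tau-\eta}\big)-o(1)\le\P(\Fe_N\le h_\tau)\le\P\big(\max_jM'_j\le h_\tau\big).
\]
Since $\pi_N\to0$, independence and \eqref{total} give the theorem on letting $\eta\to0$.
\end{proof}

\subsection{Proof of Proposition \ref{Pstrip}}
Write $M=M_j$. Constants may now depend on $\tau$ and on the bound for $\lambda^3|y_j|$.

\step{1} Let $U=Y^{b,a}$. In the coordinates of Proposition \ref{Pdl}, $\lambda\log U|_{\LL_0}$ converges to $\mathfrak h(\cdot,0)$ by Donsker's theorem. We claim that, jointly, $\lambda\log U$ converges to $\mathfrak h$ locally uniformly on $\{s>0\}$. Indeed,
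\[
U(x)=\sum_{x'\in\LL_1}\big(U(x'-e_1)+U(x'-e_2)\big)Z(x',x).
\]
By Lemma \ref{Lshape}(iii), we may restrict the sum to $\|x'\|\le r$, with an error that vanishes in probability as $r\to\infty$, uniformly in $\lambda$. Replacing the restricted sum by its largest term changes $\lambda\log U$ by $O(\lambda\log(r/\lambda))$. Proposition \ref{Pdl} now gives the claim. By Lemma \ref{Lshape}(ii), infima and integrals over unbounded regions also pass to the limit.

\step{2} Let $\mathsf t=\lfloor2(\sigma\lambda)^{-3}\rfloor$, which is one unit of landscape time. Let $\mathcal I_0$ and $\mathcal I_1$ be the sets of points with position in $[y_j,y_j+\mathsf W)$ and with times $|y_j|-\mathsf t$ and $2N-|y_j|+\mathsf t$. The landscape distance between neighboring points of these sets is $\varepsilon_0=\psi\lambda^2$. We have $2\kappa\mathsf t\to1/6$, and $|\zeta|^2/2=\nu^2y(d)^2/\varsigma^2+o(1)$ on $\mathcal I_0\times\mathcal I_1$. So Proposition \ref{Ptail} gives
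\begin{equation}\label{linesum}
\varepsilon_0^2\sum_{\mathcal I_0\times\mathcal I_1}\P(X(u,v)>h_\tau)\sim\varepsilon_0^2\cdot\frac{\mathsf W}2\cdot\frac{\sqrt\pi\,\varsigma}{2\nu}\cdot\frac{e^{1/6-I-\tau-2\kappa|y_j|}}{8\pi T}\sim\frac{e^{1/6}\psi}{8\sqrt\pi}\,\pi_Ne^{-\tau-2\kappa|y_j|}.
\end{equation}
Call the last expression $\mathsf p_N$.

For $K,\delta>0$, let $\chi_K(r)=\min((e^r-e^{-K})\vee0,e^K)$, and define
\[
\Sigma_K=\varepsilon_0^2\sum_{\mathcal I_0\times\mathcal I_1}\chi_K\big(\lambda(X(u,v)-M)\big),\qquad P_{K,\delta}=\E\Big[\frac{\Sigma_K}{\Sigma_K+\delta};\ M>h_\tau\Big].
\]
Expand the numerator of $P_{K,\delta}$ as a sum over $(u,v)$. Each integrand is bounded by $e^K/\delta$ and vanishes unless $X(u,v)>h_{\tau-K}$. By \eqref{upper}, we may restrict to pairs with bounded $\zeta$ that are at distance at least $T\lambda^{-2}$ from the edges of the strip.

For such a pair, condition on $X(u,v)>h_{\tau-K}$ and apply Proposition \ref{Ploc}. Since $\lambda^3\mathsf W\to0$, the sets $\mathcal D_j-u$ and $v-\mathcal D_j$ converge locally to $\{s\ge1\}$ in landscape coordinates. Let $\mathfrak h_1,\mathfrak h_2$ be independent copies of $\mathfrak h$, and put $m=-\inf_{s\ge1}\mathfrak h_1-\inf_{s\ge1}\mathfrak h_2$. By Step 1, jointly with the independent overshoot $\mathsf E$,
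\[
\lambda(M-X(u,v))\Rightarrow m,\qquad \Sigma_K\Rightarrow\Sigma_K^\infty=\iint\chi_K\big(-\mathfrak h_1(x,0)-\mathfrak h_2(x',0)-m\big)\,dx\,dx' .
\]
The event $M>h_\tau$ becomes $\mathsf E>K-m$. It has conditional probability $e^{m-K}$ wherever $\chi_K(-m)>0$. The factor $e^{-K}$ cancels the factor $e^K$ that comes from lowering the level. Hence
\[
\lim_{N\to\infty}\frac{P_{K,\delta}}{\mathsf p_N}=\E\Big[\frac{e^m\chi_K(-m)}{\Sigma^\infty_K+\delta}\Big].
\]
Let $K\to\infty$, using bounded convergence, and then $\delta\to0$, using monotone convergence. The right side tends to
\[
\E\bigg[\frac{e^m}{\int e^{-\mathfrak h_1(x,0)}dx\,\int e^{-\mathfrak h_2(x,0)}dx}\bigg]=e^{-1/6}\,\mathsf H_c^2>0 .
\]
This is finite, because $P_{K,\delta}\le\P(M>h_\tau)\le C\pi_N$.

\step{3} It remains to compare $P_{K,\delta}$ with $\P(M>h_\tau)$. We show that for each $\eta>0$ there is $c_\eta>0$ such that, for all large $K$ and then all large $N$,
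\begin{equation}\label{UI}
\P(M>h_\tau,\ \Sigma_K<c_\eta)\le C\eta\,\pi_N .
\end{equation}
This gives $\P(M>h_\tau)-P_{K,\delta}\le C(\eta+\delta/c_\eta)\pi_N$, and the proposition follows.

By the summation that led to \eqref{column}, we can choose $D$ so that the following holds outside an event of probability $\eta\pi_N$. First, $M\le h_{\tau+D}$. Second, every pair in $\mathcal D_j$ with $X(u,v)>h_\tau$ has $u$ within time $D\lambda^{-3}$ of $\mathcal I_0$ and $v$ within time $D\lambda^{-3}$ of $\mathcal I_1$, in columns that lie wholly inside the strip.

Let $A,B\subset\mathcal D_j$ be cells that may contain such $u$ and $v$, and let $\bar p(A,B)$ be the right side of \eqref{upper}. Then $\sum_{A,B}\bar p(A,B)\le C\pi_N$. Let $A'\subset\mathcal I_0$ and $B'\subset\mathcal I_1$ be the points in the columns of $A$ and $B$, and fix $(u,v)\in A'\times B'$. By Lemma \ref{Lext}, for some $D_1$,
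\[
\P\big(\max_{A\times B}X>h_\tau,\ \max_AX(\cdot,v)\le h_{\tau-D_1}\big)\le\eta\,\bar p(A,B).
\]
By \eqref{upper}, $\P(\max_AX(\cdot,v)>h_{\tau-D_1})\le C_{D,D_1}\bar p(A,B)$. Apply Lemma \ref{Lext} again, now to the starting point and with tolerance $\eta/C_{D,D_1}$. We find $D_2$ such that
\[
\P\big(\max_{A\times B}X>h_\tau,\ X(u,v)\le h_{\tau-D_2}\big)\le2\eta\,\bar p(A,B).
\]
By Markov's inequality, outside an event of probability $4\eta\bar p(A,B)$, the inequality $\max_{A\times B}X>h_\tau$ forces $X>h_{\tau-D_2}$ on at least half of $A'\times B'$. Then $\Sigma_K\ge c\,\chi_K(-D-D_2)$. Summing over $A$ and $B$ proves \eqref{UI}.\qed

\section{Proof of Theorem \ref{Tsup}}\label{S6}

Let $\theta>\theta_c$ and $T=\lambda h=2\log N+x$. Here $\lambda$ is fixed and $\kappa=0$. The map $d\mapsto(\ell_a(d),\ell_b(d))$ has determinant $\Psi(a)^2-\Psi(b)^2=4\mu\nu>0$. By Proposition \ref{Ptail} and dominated convergence,
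\begin{equation}\label{sumd}
\sum_d\P(X(0,d)>h)\sim\mathsf A_\theta e^{-T}.
\end{equation}
The terms with $|\zeta|>K$ make up a fraction $O(1/K)$ of this sum, and the others have $|d|=O(T)$.

\step{1} Almost surely, $\Phi$ decays exponentially. On $\{t\le0\}$ this is Lemma \ref{Lshape}(ii). On $\{t\ge0,\ y\ge0\}$, compare $Y^{a,b}$ with the larger field $Y^{p,q}$, where $p=\theta/2$ and $q=p+s$. Since $\Psi(\theta/2)>0$, for small $s$ we have $\Lambda_{p,q}\le-c(t+y)$ there. Proposition \ref{Ptilt} and the Borel--Cantelli lemma give the decay. The case $y\le0$ is symmetric.

Because the weights and the initial ratios have densities, the values of $\Phi$ at distinct points are almost surely distinct. So are the nonzero values of $Z$ at distinct pairs.

\step{2} Let $m=\lfloor T^{3/2}\rfloor$, let $\zeta$ be bounded, and condition on $X(u,v)>h_\tau$. The weights with times outside $[t(u),t(v)]$ are unaffected by the conditioning. In the coupling of Proposition \ref{Ploc}, continue $1/U'(-\cdot)$ to a field $\Phi'$ using the weights $w_{u-\cdot}$. Likewise continue $1/U''(-\cdot)$ to a field $\Phi''$ using the weights $w_{v+\cdot}$. These are independent copies of $\Phi$. We claim that, with probability $1-o(1)$, for all $|x|,|x'|\le2m$,
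\begin{equation}\label{l1}
Z(u-x,v+x')/Z(u,v)=(1+o(1))\,\Phi'(x)\Phi''(x')+O(e^{-cT^{1/10}}).
\end{equation}

For $t(x),t(x')\le0$ this is \eqref{loc}. By \eqref{mom} with $s=\lambda$ and a union bound, with probability $1-o(1)$ all partition functions within distance $O(m)$ of $u$ that use only the outside weights are at most $T^C$. For $t(x')>0$, both $Z(u-x,v+\cdot)$ and $\Phi''$ are obtained from their values on $\LL_0$ by the same positive linear map. This map preserves the multiplicative error and multiplies the additive error by at most $T^C$. The same argument then applies to $t(x)>0$. The only nonzero entries not covered lie entirely before time $t(u)$ or entirely after time $t(v)$. For these, both sides of \eqref{l1} are exponentially small in $T$.

\step{3} Take $u,v\in\llbracket1,m\rrbracket^2$ with $\zeta$ bounded and $u$ at distance at least $T^{5/4}$ from the boundary. By \eqref{l1} and Step 1, given $X(u,v)>h$, the pair $(u,v)$ is the maximizer in this box with probability tending to $\mathsf H_\theta^2$. Summing over the maximizer and using \eqref{sumd},
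\begin{equation}\label{block}
\P(\Fe_m>h)=(\mathsf H_\theta^2+o(1))\,\mathsf A_\theta\,m^2e^{-T}.
\end{equation}

To see that $\mathsf H_\theta>0$, choose $x_0$ at which $\Phi$ attains its maximum with positive probability. By \eqref{l1}, the probability that $(u-x_0,v+x_0)$ is the maximizer and exceeds $h$ is at least $c\,\P(X(u,v)>h)$. By the previous paragraph and \eqref{sharp}, the same probability equals $(\mathsf H_\theta^2+o(1))\P(X(u,v)>h)$. So $\mathsf H_\theta^2\ge c$.

Finally, place $\lfloor N/m\rfloor^2$ disjoint boxes of side $m$ in the square. Their maxima are independent. By \eqref{sumd} and the remark after it, the expected number of pairs with $X(u,v)>h$ that do not lie in a single box is $o(N^2e^{-T})=o(1)$. Since $N^2e^{-T}=e^{-x}$, \eqref{block} gives the theorem.\qed

\section{Proofs of Propositions \ref{Plength} and \ref{Peig}}\label{S7}

In this section $\theta>\theta_c$ and $\lambda=\lambda_\theta$.

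\subsection{Proof of Proposition \ref{Plength}}
Let $A_n$ be the sum of $Z(u,v)$ over the pairs in the square with $t(v-u)=n$. Given $w$, the law of $L_N$ is proportional to $(A_n)$. For $s\le1$, subadditivity and \eqref{mom} give
\[
\E(N^{-2/\lambda}A_n)^s\le C(n+1)\,e^{\kappa(s)n-(s-\lambda)\mu n_*},
\]
where $\kappa(s)=(s-\lambda)\mu+O((s-\lambda)^2)$. Fix $\eta>0$. Taking $s$ slightly below $\lambda$ shows that $\sum_{n\ge(1+\eta)n_*}A_n=o(N^{2/\lambda})$ in probability.

If $\lambda<1$, taking $s$ slightly above $\lambda$ gives the same for $\sum_{n\le(1-\eta)n_*}A_n$. The total weight is at least $e^{\Fe_N}$, which has order $N^{2/\lambda}$ by Theorem \ref{Tsup}. This proves the first claim.

If $\theta=3$, then $\lambda=1$ and $\E A_n\le N^2/2$, with asymptotic equality for $n\le2n_*$. Split the starting points into residue classes modulo $n+1$ in each coordinate. Within a class their contributions to $A_n$ are independent. For $s\in(1,2)$, the von Bahr--Esseen inequality \cite{vBE} gives
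\[
\E|N^{-2}(A_n-\E A_n)|^s\le C(n+1)^Ce^{\kappa(s)n-(s-1)\mu n_*}.
\]
For $s$ close to $1$, this is at most $N^{-c}$ for all $n\le(1-\eta)n_*$. So $A_n\sim N^2/2$ uniformly in this range, in probability. The terms with $|n-n_*|\le\eta n_*$ have total mean $O(\eta n_*N^2)$. Letting $\eta\to0$ proves the second claim.\qed

\subsection{Proof of Proposition \ref{Peig}}
We use the Schur test: the norm of a nonnegative matrix is at most its largest row or column sum.

\step{1} We claim that there is $\omega(K)\to0$ such that, for integers $K\ge4$, large $h$, and any $\mathcal V\subset\Z^2$,
\begin{equation}\label{row}
\P\Big(\sum_{v\in\mathcal V}Z(0,v)>e^h,\ \max_{v\in\mathcal V}X(0,v)\le h-K\Big)\le\omega(K)e^{-\lambda h}.
\end{equation}
By \eqref{mom} with $s<\min(1,\lambda)$, for a large constant $C_1$,
\begin{equation}\label{far}
\P\Big(\sum_{t(v)\ge C_1h}Z(0,v)>1\Big)=o(e^{-\lambda h}).
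\end{equation}
There are $O(h^2)$ other terms. So, outside the event in \eqref{far}, the event in \eqref{row} produces an integer $j\in[K,3\log h]$ with the following property: at least $e^{j/2}$ points $v$ with $t(v)<C_1h$ have $X(0,v)\in(g,g+1]$, where $g=h-j-1$. Let $v$ be a latest such point. Some other such point $v'$ has $\|v-v'\|\ge ce^{j/4}$.

Apply Section \ref{S4} to the pair $(0,v)$ at level $g$, with $\tau=0$. Points with $|\zeta|>T^{1/10}$ are handled by \eqref{chernoff}. For the others, on $\mathcal E$, \eqref{rank} forces $U(v-v')\le3$. By Lemma \ref{Lshape}(ii) and (iii), this places us, up to a negligible event, in an event of $\mathcal A$ with $\Q$-probability at most $C\exp(-ce^{j/4})+e^{-T^c}$. By \eqref{PJ} and \eqref{local}, the probability that a given $v$ plays this role is at most
\[
CT^{-1}e^{-\lambda g}\big(\exp(-ce^{j/4})+e^{-T^c}\big).
\]
Take the geometric mean of this bound and \eqref{upper}, with exponents $1/4$ and $3/4$. Summing over $v$ gives $Ce^{-\lambda g}(\exp(-ce^{j/4})+e^{-T^c})$, with a smaller $c$. Summing over $j$ proves \eqref{row}.

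Together with \eqref{sumd}, \eqref{row} gives
\begin{equation}\label{rowtail}
\P\Big(\sum_vZ(0,v)>e^h\Big)\le Ce^{-\lambda h}.
\end{equation}
By reflection, all these bounds hold for columns too.

\step{2} Let $m=\lfloor T^{3/2}\rfloor$. By the Schur test and \eqref{row},
\[
\P(\|\mathbf Z_m\|>e^h,\ \Fe_m\le h-K)\le2\omega(K)m^2e^{-T}.
\]
On the event $\Fe_m>h-K$, decompose according to the maximizer $(u,v)$, as in \eqref{block}. By \eqref{l1}, the ratio $\|\mathbf Z_m\|/Z(u,v)$ converges to $\Xi=\|\Phi'\|_{\ell^2}\|\Phi''\|_{\ell^2}$. Integrating out the independent overshoot,
\[
\P(\|\mathbf Z_m\|>e^h,\ \Fe_m>h-K)\sim\mathsf A_\theta m^2e^{-T}\,\E\big[\min(\Xi,e^K)^\lambda;\ \sup\Phi'\le1,\ \sup\Phi''\le1\big].
\]
Letting $K\to\infty$ gives $\P(\|\mathbf Z_m\|>e^h)\sim\mathsf A_\theta\mathsf G_\theta^2m^2e^{-T}$. Here $\mathsf G_\theta\ge\mathsf H_\theta>0$, and $\mathsf G_\theta<\infty$ by \eqref{rowtail} and the Schur test.

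\step{3} Choose $h$ with $e^h=N^{2/\lambda}/r$, and use the boxes of Section \ref{S6}. Write $\mathbf Z_N$ as its block-diagonal part plus a remainder. A fraction $o(1)$ of the rows and columns is indexed by points outside the boxes or within distance $T^{5/4}$ of their boundaries. Bound these by \eqref{rowtail}, and the other rows and columns of the remainder by \eqref{far}. The Schur test shows that the remainder has norm $o(e^h)$ in probability. The norm of the block-diagonal part is the maximum of $\lfloor N/m\rfloor^2$ independent copies of $\|\mathbf Z_m\|$. Since $N^2e^{-T}=r^\lambda$, Step 2 completes the proof.\qed

\end{document}
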